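# What can the 2HDM scalar sector tell us about the scale of supersymmetry?

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a two-Higgs-doublet model (2HDM) is discovered, its running quartic couplings may point to a supersymmetric origin. The existing bottom-up determination of the supersymmetry scale neglects superpartner thresholds and needs a precise input value of $\tan\beta$. We address both restrictions analytically. First, we use the scale $\Lambda_\times$ at which $\lambda_1$ and $\lambda_2$ cross. With complete one-loop matching, it is independent of the gaugino, slepton and non-stop squark masses and of all phases. Vacuum stability then gives $0.95\,m_-\le\Lambda_\times\le3.8\,m_+$, where $m_-\le m_+\le10\,m_-$ are the stop masses, with no assumption that $\mu$ or $A_t$ is small. Second, we prove that at leading-logarithmic order the scalar masses and $\cos(\beta-\alpha)$ fix both $\tan\beta$ and the supersymmetry scale uniquely, in a low-$\tan\beta$ region extending to $10^{12}$ GeV.

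## 1 Introduction

Superpartners may be far too heavy for any collider while a second Higgs doublet is within reach. The scalar potential would then be one of our few sources of information on where supersymmetry (SUSY) is restored. Such information is useful only to the extent that it survives our ignorance of the heavy spectrum.

The top-down problem is well understood. The matching of the minimal supersymmetric standard model (MSSM) onto the 2HDM goes back to Ref. [1] and was completed at one loop in Ref. [2]. It underlies precise Higgs mass calculations [3–5], has been extended to the leading two-loop terms [6], and is now available at one loop for general soft terms [7]. Stability of the low-energy potential was studied in Ref. [8]. These works start from a chosen spectrum and predict the Higgs sector.

Bhattacharyya, Das, Pérez, Saha, Santamaria and Vives [9] proposed the converse. They reconstruct the quartic couplings, run them upwards, and identify the SUSY scale $\Lambda_S$ with the point where $\lambda_2=(g^2+g_Y^2)/4$. They assume $\mu,A_t\ll\Lambda_S$ and neglect thresholds. They also find that $\tan\beta$ must be known at the percent level.

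In this paper we make two improvements.

- We replace their criterion by $\lambda_2=\lambda_1$ and derive bounds on the stop masses that hold across the stable soft-parameter space. The result is Eq. (17).
- We show that $\tan\beta$ need not be supplied, because two different pairs $(\tan\beta,\Lambda_S)$ in the region (19) never give the same scalar masses and mixing.

Several ingredients are borrowed. The threshold formulas are known, as is the tree-level analysis of charge and colour breaking [10,11]. Ref. [12] used the latter to limit the stop threshold when only one doublet is light. Overconstraining $\tan\beta$ and the SUSY scale with several low-energy couplings was proposed for split SUSY in Ref. [13]. The dominance of the correction to $\lambda_2$ is the basis of the hMSSM [14]. To our knowledge, the bounds on the crossing scale and the uniqueness result are new.

## 2 The effective 2HDM and its observables

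We write the quartic potential as

$$V_4=\tfrac12\lambda_1|\phi_1|^4+\tfrac12\lambda_2|\phi_2|^4+\lambda_3|\phi_1|^2|\phi_2|^2+\lambda_4|\phi_1^\dagger\phi_2|^2+\dots,$$

where the dots stand for the $\lambda_{5,6,7}$ terms and $\phi_2$ couples to the top quark. We work at low $\tan\beta$ and keep only the top Yukawa coupling. It is convenient to define

$$w=g^2,\quad b=g_Y^2,\quad Y=y_t^2,\quad G=\tfrac14(w+b),\quad S=-(2\lambda_3+\lambda_4),\quad P=-\lambda_4 .$$

The tree-level MSSM conditions at $\Lambda_S$ are then

$$\lambda_1=\lambda_2=G,\qquad S=b/2,\qquad P=w/2,\qquad\lambda_{5,6,7}=0. \tag{1}$$

The scalar masses and $\cos(\beta-\alpha)$ determine four numbers:

$$\begin{aligned}
g_{11}v^2&=m_H^2c_{\beta-\alpha}^2+m_h^2s_{\beta-\alpha}^2,& g_{12}v^2&=(m_h^2-m_H^2)c_{\beta-\alpha}s_{\beta-\alpha},\\
g_{22}v^2&=m_H^2s_{\beta-\alpha}^2+m_h^2c_{\beta-\alpha}^2-m_A^2,& g_+v^2&=m_{H^\pm}^2-m_A^2 .
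\end{aligned}$$

For $\lambda_{5,6,7}=0$ and $t=\tan\beta$, the weak-scale couplings are [9]

$$\begin{aligned}
\lambda_1&=g_{11}+g_{22}t^2-2g_{12}t,&\lambda_2&=g_{11}+g_{22}/t^2+2g_{12}/t,\\
\lambda_3&=g_{11}-g_{22}+g_{12}(1/t-t)+2g_+,&\lambda_4&=-2g_+ .
\end{aligned}\tag{2}$$

Let $\tau=\ln(Q/m_t)/16\pi^2$, and let a prime denote $-d/d\tau$, the derivative **towards the infrared**. Put $\gamma=9w+3b$, $\omega=\frac34(3w^2+2wb+b^2)$ and $\Omega=\frac32(3w^2+b^2)$. The one-loop renormalization group (RG) equations [9,15] become

$$\begin{aligned}
\lambda_1'&=\gamma\lambda_1-12\lambda_1^2-\omega-S^2-P^2,\\
\lambda_2'&=\gamma\lambda_2-12\lambda_2^2-\omega-S^2-P^2+12Y(Y-\lambda_2),\\
S'&=(\gamma-6\lambda_1-6\lambda_2-6Y+2S)S+6P^2+\Omega,\\
P'&=(\gamma-2\lambda_1-2\lambda_2-6Y+4S)P+3wb .
\end{aligned}\tag{3}$$

They are supplemented by $w'=6w^2$, $b'=-14b^2$ and $Y'=Y(\Gamma-9Y)$, where $\Gamma=16g_s^2+\frac92w+\frac{17}6b$.

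At any zero of $N=\lambda_2-\lambda_1$ we have $N'=12Y(Y-\lambda_1)$. Hence $N$ has at most one zero on any interval where $Y>\lambda_1$. We call the corresponding scale $\Lambda_\times$.

## 3 Threshold corrections and a pointer to the stop scale

We first take flavour-conserving soft terms, with stop masses $m_Q,m_U$ and complex $A_t$, $\mu$ and gaugino masses.

### 3.1 The one-loop value of $\lambda_2-\lambda_1$

The Higgs–gauge sector of the MSSM is invariant under $H_u\to H_d$, $H_d\to-H_u$ combined with a sign flip of the hypercharge multiplet. This holds for arbitrary complex $\mu,M_1,M_2$. Gaugino and higgsino loops, and the $\overline{\rm DR}$–$\overline{\rm MS}$ conversion, therefore shift $\lambda_1$ and $\lambda_2$ equally. So do the gauge coupling thresholds.

A sfermion without Yukawa couplings receives opposite $D$-term masses from the two doublets. Its quartic contribution is even in this mass, so it also cancels. Only the stops contribute to $N$.

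Give a neutral background value $\phi$ to one doublet. The stop mass matrix $M^2$ has diagonal entries $m_Q^2+k_Q\phi^2$ and $m_U^2+k_U\phi^2$, and an off-diagonal entry $y_tX\phi$. With $d_Q=w/4-b/12$ and $d_U=b/3$,

$$\phi_1:\ k_i=d_i,\ |X|=|\mu|;\qquad\qquad\phi_2:\ k_i=Y-d_i,\ |X|=|A_t| .$$

Define $L_i=\ln(m_i^2/Q^2)$ and

$$I_n=\int_0^1\frac{\xi(1-\xi)}{(m_\xi^2)^n}\,d\xi,\qquad m_\xi^2=(1-\xi)m_Q^2+\xi m_U^2 .$$

Integrating the total derivative of $\xi(1-\xi)^2/m_\xi^2$ gives $\int_0^1(1-\xi)\,d\xi/m_\xi^2=2I_1+m_U^2I_2$.

We expand the potential $\frac3{32\pi^2}{\rm tr}\,M^4(\ln M^2/Q^2-\frac32)$ to order $\phi^4$ and include the wave-function factor $1+3Y|X|^2I_1/16\pi^2$. This gives

$$\frac{16\pi^2}{3}\Delta\lambda=k_Q^2L_Q+k_U^2L_U-Y^2|X|^4I_2+2Y|X|^2\big[k_Q(2I_1+m_U^2I_2)+k_U(2I_1+m_Q^2I_2)-GI_1\big]. \tag{4}$$

For $m_Q=m_U=Q$, this reproduces the top terms in Eqs. (45), (46), (53) and (54) of Ref. [3].

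Label the heavier and lighter stop by $+$ and $-$. Set $\epsilon_\pm=d_\pm/Y$, $\epsilon=\epsilon_++\epsilon_-=G/Y$ and $\eta=\ln(m_+/m_-)$. Subtracting the two versions of Eq. (4), we obtain

$$N(Q)=\frac{3Y^2}{16\pi^2}\big[(1-2\epsilon_+)L_++(1-2\epsilon_-)L_-+\Theta\big],\tag{5}$$

where

$$\begin{aligned}
\Theta&=2K_2|A_t|^2-I_2|A_t|^4+I_2|\mu|^4-2K_1|\mu|^2,\\
K_1&=\epsilon I_1+(\epsilon_+m_-^2+\epsilon_-m_+^2)I_2,\\
K_2&=(4-3\epsilon)I_1+[(1-\epsilon_+)m_-^2+(1-\epsilon_-)m_+^2]I_2 .
\end{aligned}\tag{6}$$

The zero of Eq. (5) can be written in two equivalent ways:

$$4(1-\epsilon)\ln\frac{\Lambda_\times}{m_-}=\Theta+2(1-2\epsilon_+)\eta,\qquad4(1-\epsilon)\ln\frac{\Lambda_\times}{m_+}=\Theta-2(1-2\epsilon_-)\eta. \tag{7}$$

We assume $\epsilon\le2/5$ at $\Lambda_\times$, for which $y_t\ge0.59$ suffices. The running $\sin^2\theta_W$ lies between 0.23 and 0.52, so $0<\epsilon_\pm\le0.7\epsilon$ and $1-2\epsilon_\pm\ge0.44$.

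### 3.2 What vacuum stability allows

The function $\Theta$ is unbounded in both directions, so some restriction on the mixing is indispensable. The lightness of both doublets supplies one.

On the $D$-flat line $|\phi_1^0|=|\phi_2^0|=\phi$, the tree-level potential vanishes once weak-scale masses are neglected. A tachyonic stop anywhere on this line would signal a deeper, colour-breaking vacuum.

Choose the relative phase of the doublets so that the off-diagonal stop entry has modulus $y_t\phi(|A_t|+|\mu|)$. At $Y\phi^2=m_Qm_U$,

$$\det M^2=m_Qm_U\big[(m_Q+m_U)^2-(|A_t|+|\mu|)^2\big].$$

Tree-level stability therefore requires

$$|A_t|+|\mu|\le\Sigma\equiv m_++m_- . \tag{8}$$

To use this condition, put $\theta=(m_+-m_-)/\Sigma=\tanh(\eta/2)$. The loop integrals are

$$c\equiv\Sigma^4I_2=\frac{2(\eta\coth\eta-1)}{\theta^2}=2\sum_{n\ge0}\Big(\frac1{2n+1}+\frac1{2n+3}\Big)\theta^{2n},\tag{9}$$

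$$z\equiv\Sigma^2I_1=\frac{\eta}{2\theta}-\frac{(1+\theta^2)c}{8}=\frac23-\sum_{n\ge1}\frac{2\theta^{2n}}{(2n-1)(2n+1)(2n+3)}.\tag{10}$$

The series show that $\frac12\le z\le\frac23$ and $\frac83\le c\le\frac83(1-\theta^2)^{-1}$.

### 3.3 The lower bound

The $A_t$ terms of $\Theta$ have a non-negative sum. Indeed, $|A_t|\le\Sigma$, and dropping positive terms gives

$$\Sigma^2(2K_2-\Sigma^2I_2)\ge5z-\tfrac12(1-\theta^2)c\ge\tfrac52-\tfrac43>0. \tag{11}$$

Minimizing the remaining terms over $|\mu|$ gives $\Theta\ge-K_1^2/I_2$. We now use

$$I_1^2/I_2\le\tfrac16,\qquad m_-^4I_2\le\tfrac16,\qquad m_+^4I_2\le\tfrac16+2\eta. \tag{12}$$

The first is the Cauchy–Schwarz inequality, and the second follows from $m_\xi\ge m_-$. The third is an equality at $\eta=0$, and with $r=e^{-2\eta}$,

$$\frac{d(m_+^4I_2)}{d\eta}=4r\int_0^1\frac{\xi^2(1-\xi)\,d\xi}{(1-\xi+\xi r)^3}\le4r\int_0^1\frac{(1-\xi)\,d\xi}{(1-\xi+\xi r)^3}=2 .$$

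Applying Cauchy–Schwarz to the three terms of $K_1$, with weights $\epsilon,\epsilon_+,\epsilon_-$, yields

$$K_1^2/I_2\le\tfrac23\epsilon^2+4\epsilon\epsilon_-\eta. \tag{13}$$

Since $2(1-2\epsilon_+)\ge4\epsilon_-$, the first form of Eq. (7) is at least $-\frac23\epsilon^2$.

### 3.4 The upper bound

Here we take $m_+\le10\,m_-$, so that $\theta\le9/11$. By Eq. (7), the bound $\Lambda_\times\le e^{4/3}m_+$ is equivalent to

$$\Theta\le\Theta_*\equiv\tfrac{16}3(1-\epsilon)+2(1-2\epsilon_-)\eta. \tag{14}$$

Write $|A_t|=\zeta\Sigma$ and $k=\Sigma^2K_2$. We drop the negative $K_1$ term, use Eq. (8), and note that

$$\zeta^4-(1-\zeta)^4=2\zeta^2-1+4\zeta(1-\zeta)^2\ge2\zeta^2-1 .$$

It follows that

$$\Theta\le2k\zeta^2-c(2\zeta^2-1)\le\max(c,\,2k-c). \tag{15}$$

Consider first $c$. It increases with $\eta$, and equals 2.93 at $\eta=1$ and 4.03 at $\eta=\ln10$. Since $\Theta_*\ge3.2+0.88\eta$, we have $c<\Theta_*$ on both $[0,1]$ and $[1,\ln10]$.

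For the second entry, Eq. (6) and the bounds $z\le\frac23$, $c\ge\frac83$ give

$$2k-c=(8-6\epsilon)z-\tfrac\epsilon2c+c\theta B\le\tfrac{16}3(1-\epsilon)+c\theta B, \tag{16}$$

where $B=(1-\epsilon/2)\theta+\epsilon_+-\epsilon_-$. In our range,

$$B\le(1-2\epsilon_-)+0.06\le1.2\,(1-2\epsilon_-).$$

By Eq. (9), $c\theta/\eta$ is the average of the increasing sequence $1+\frac{2n+1}{2n+3}$ with weights $\theta^{2n}/(2n+1)$. It therefore increases with $\theta$, and stays below its endpoint value $1.43\ldots<1.5$. Thus $c\theta B\le1.8(1-2\epsilon_-)\eta$, which proves Eq. (14).

Combining the two bounds, we arrive at

$$\boxed{\ m_-\exp\Big[-\frac{\epsilon^2}{6(1-\epsilon)}\Big]\ \le\ \Lambda_\times\ \le\ e^{4/3}\,m_+\ }\tag{17}$$

Its main features are as follows.

- **The lighter stop lies below $1.05\,\Lambda_\times$, and the heavier one lies above $0.26\,\Lambda_\times$.** Only the second statement uses $m_+\le10\,m_-$.
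- No other superpartner mass and no phase enters. The criterion $\lambda_2=G$ lacks this property, since $\lambda_2-G$ contains logarithms of the slepton and gaugino masses [12].
- Under Eq. (8) neither constant can be improved. For $m_Q=m_U=m$, the upper bound is reached as $(|A_t|,|\mu|)\to(2m,0)$, and the lower one at $(0,\sqrt{2\epsilon}\,m)$.

### 3.5 Arbitrary flavour structure

At order $y_t^4$, the lower bound extends to general soft terms. In the background $\phi_2^0=\phi$, write the up-squark mass matrix as $M_0^2+\phi\mathcal A_2+\phi^2\mathcal B$. In the background $\phi_1^0=\phi$, write it as $M_0^2+\phi\mathcal A_1$.

Averaging the stability condition over the sign of $\phi_1^0$ shows that $M_0^2+\phi\mathcal A_2+\phi^2\mathcal B\ge0$ for all real $\phi$. For the other sfermions $\mathcal B=0$, so their trilinear couplings must vanish.

Let a hat denote multiplication by $(p^2+M_0^2)^{-1/2}$ on both sides. Expanding ${\rm tr}\ln(p^2+M^2)$ gives

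$$N=\frac6{16\pi^2}\int p^2dp^2\,{\rm tr}\Big[-\tfrac12\hat{\mathcal B}^2+\hat{\mathcal B}\hat{\mathcal A}_2^2-\tfrac14\hat{\mathcal A}_2^4+\tfrac14\hat{\mathcal A}_1^4\Big].$$

Work in an eigenbasis of $\hat{\mathcal A}_2$, with eigenvalues $a_i$. Positivity of $1+\phi a_i+\phi^2\hat{\mathcal B}_{ii}$ implies $a_i^2\le4\hat{\mathcal B}_{ii}$. The last three terms thus have a non-negative trace.

The first term is at least $-Y^2/(p^2+m_{\min}^2)^2$, where $m_{\min}$ is the lightest up-squark mass. The difference between the two is integrable, so the inequality survives renormalization:

$$N\ge\frac{6Y^2}{16\pi^2}\ln\frac{m_{\min}^2}{Q^2}.$$

At this order, therefore, **some squark has mass at most $\Lambda_\times$ in every stable MSSM with two light doublets.**

## 4 RG analysis without an input value of $\tan\beta$

We now return to the boundary conditions (1) used in Ref. [9], imposed at $\tau=T$. We treat Eqs. (3) exactly. With the weak-scale inputs of Ref. [16],

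$$w^{-1}=2.383+6\tau,\quad b^{-1}=7.789-14\tau,\quad g_s^{-2}=0.735+14\tau,\quad Y(0)=0.878/s_\beta^2. \tag{18}$$

We consider the region

$$T\le\tfrac17,\qquad\tan\beta\ge1.3,\qquad Y\ge\tfrac43w\ \text{ on }[0,T]. \tag{19}$$

It reaches $\Lambda_S=10^{12}$ GeV. At $10^{10}$ GeV it covers $1.3\le\tan\beta\le2.2$, compared with the allowed interval $1.2$–$2.2$ of Ref. [9]. Throughout the region, $0.3086\le w\le0.42$, $b\le0.173$ and $0.305\le b/w\le0.56$.

### 4.1 Bounds on the trajectories

The Yukawa equation integrates to

$$Y=\frac{E(\tau)}{1/Y(0)-9\int_0^\tau E},\qquad E=\Big(\frac{g_s^2}{g_s^2(0)}\Big)^{8/7}\Big(\frac w{w(0)}\Big)^{3/4}\Big(\frac{b(0)}b\Big)^{17/84}.$$

One has $E(1/7)=0.1666$, and Simpson's rule with eight intervals gives $9\int_0^{1/7}E=0.507$.

The largest $Y$ occurs for $\tan\beta=1.3$. On that trajectory $Y(0)=1.40$, $Y(1/7)=0.80$ and $\int_0^{1/7}Y=0.137$. Because $\Gamma$ decreases with $\tau$, the function $\Gamma-9Y$ can cross zero only downwards. It is positive at $\tau=1/7$, and hence throughout. On the same trajectory $\tau Y$ increases, since $\tau(\Gamma-9Y)<16g_s^2\tau<1$.

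Everywhere in the region (19) we therefore have

$$Y\le1.4,\qquad Y'\ge0,\qquad T\,Y(T)\le0.12,\qquad\int_0^TY\le0.15. \tag{20}$$

Next define $u=G-\lambda_1$ and $a=3(w-b)+24u$. Equations (3) give

$$\begin{aligned}
u'&=\tfrac94w^2-\tfrac{11}4b^2+U,\qquad U=3(w-b)u+12u^2+S^2+P^2,\\
N'&=12Y(Y-\lambda_1)+(a-12N-12Y)N,\\
S'&=(6w+12u+2S-6N-6Y)S+6P^2+\Omega,\\
P'&=(8w+2b+4u+4S-2N-6Y)P+3wb .
\end{aligned}\tag{21}$$

Let $\Delta=w-w(1/7)$, so that $0\le\Delta\le0.1111$. We claim that

$$0\le u\le\tfrac12\Delta,\qquad0\le N\le\tfrac23Y,\qquad0<P\le\tfrac12w,\qquad0<S\le0.087+1.1\Delta. \tag{22}$$

These inequalities hold at $\tau=T$. They imply $u\le0.133w$, $\lambda_1>0$, $S\le w/2\le0.21$ and $0\le U\le w^2$. It remains to check that the flow points inwards on each face.

(a) On the four lower faces, $u'$, $N'$, $P'$ and $S'$ are positive by inspection.

(b) At $u=\Delta/2$, we have $u'\le\frac{13}4w^2-\frac{11}4b^2<3w^2=\Delta'/2$.

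(c) At $N=\frac23Y$, we have $N'\le Y(28u-\frac{25}9w-5b)<0\le\frac23Y'$.

(d) At $P=w/2$, we have $(P-w/2)'\le\frac w2(8b+4u+4S-6w)\le\frac w2(0.4\Delta-0.11)<0$.

(e) On the upper face of $S$,
$$(S-1.1\Delta)'\le(0.087+1.1\Delta)(6.2\Delta-0.443)+0.045-0.6(0.3086+\Delta)^2 .$$
The right side is convex and is negative at both ends of the range of $\Delta$.

This proves Eq. (22).

We need one further bound. The ratio $\rho=S/P$ obeys

$$\rho'=(\Omega-3wb\rho)/P+(6-2\rho^2)P-4(\lambda_1+\lambda_2)\rho .$$

It starts below $\rho_*=\Omega/3wb$, which satisfies $\rho_*\ge\sqrt3$ and $\rho_*'>0$. Since $\rho'<0$ at $\rho=\rho_*$, we always have $3wb\rho\le\Omega$.

### 4.2 Dependence on $\tan\beta$

The useful partner of $\lambda_1$ is the ratio

$$R=\frac{P^3}S=\frac{\lambda_4^3}{2\lambda_3+\lambda_4},$$

because $\lambda_1$ and $\lambda_2$ cancel from its evolution:

$$(\ln R)'=18w+6b+10S-12Y+\frac{9wb}P-\frac{6P^2+\Omega}S .$$

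For an infinitesimal change of trajectory, define $j=-S\,\delta\ln R=\delta S-3\rho\,\delta P$. Linearizing gives

$$j'=-Dj-H\,\frac{\delta P}P+12S\,\delta Y, \tag{23}$$

$$D=6Y+6N+8S-6w-12u,\qquad H=30S^2+6P^2+3\Omega-9wb\rho .$$

The bounds of Section 4.1 imply $D\le10Y$ and $0\le H\le4.2$.

Now lower $\tan\beta$ at fixed $T$, so that $\delta Y>0$ at all scales. In the variables $(\lambda_1,\lambda_2,-S,-P)$, every off-diagonal entry of the Jacobian of Eqs. (3) is non-negative. The source $(0,\,24Y-12\lambda_2,\,6S,\,6P)\,\delta Y$ is non-negative as well. The system is thus cooperative [17], and variations that start at zero stay non-negative.

In particular, $\delta\lambda_1\ge0$ and $\delta P\le0$. Equation (23) then gives $j\ge0$. For the predicted weak-scale couplings,

$$\frac{\partial\lambda_1}{\partial\tan\beta}\le0,\qquad\frac{\partial R}{\partial\tan\beta}\ge0. \tag{24}$$

### 4.3 Dependence on the SUSY scale

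At fixed $\tan\beta$, let $(x,n,p,q)=\partial_T(u,N,S,P)$. From Eq. (21),

$$\begin{aligned}
x'&=ax+2Sp+2Pq,&n'&=an+(12Y+24N)(x-n),\\
p'&=a_Sp+6S(2x-n)+12Pq,&q'&=a_Pq+2P(2x-n)+4Pp .
\end{aligned}\tag{25}$$

Equation (22) bounds the coefficients:

$$a\le2.25,\qquad a_S=6w+12u+4S-6N-6Y\le0.7,\qquad a_P=8w+2b+4u+4S-2N-6Y\le1.45 .$$

The initial values are the differences between the flow and the derivative of the boundary values (1). At $\tau=T$,

$$\begin{gathered}
x=\tfrac52(w^2-b^2),\qquad n=12Y(Y-G),\qquad p=6w^2+3wb+9b^2-3bY,\\
q=w(w+5b-3Y),\qquad j=6(w^2-b^2+bY).
\end{gathered}$$

Denoting values at $T$ by a subscript, Eqs. (19) and (20) give

$$\begin{gathered}
0<x_T\le2.3w_T^2,\qquad15w_T^2\le n_T\le12Y_T^2,\qquad0\le p_T\le8.3w_T^2,\\
-3w_TY_T\le q_T\le0,\qquad j_T\ge7.8w_T^2 .
\end{gathered}$$

Let $s=T-\tau$, and write $f_\pm=\max(\pm f,0)$. We work on the initial interval where $x\ge0$, on which Eq. (25) also gives $n\ge0$. The second step below shows that this interval is all of $[0,T]$.

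**Upper bounds.** Equation (25) implies

$$x'\le2.25x+0.42(p_++q_+),\qquad p_+'\le0.7p_++2.52(x+q_+),\qquad q_+'\le1.45q_++0.84(x+p_+).$$

While $(x,p_+,q_+)\le(5,13,3)\,w_T^2$, the right sides are at most $(18,30,20)\,w_T^2$. This box therefore cannot be left for $s\le1/7$, and $x+p\le(10.6+48s)w_T^2$. Using

$$(q/P)'=4(x+p)-2n-(3wb/P)(q/P),$$

we obtain

$$q/P\le57\,w_T^2\,s. \tag{26}$$

**Positivity of $x$.** If $n=n_T$, then $n\ge3x$ and $n'\le(2.25-8Y)n<0$. Thus $n\le n_T$ throughout.

The quantity $W=p_-+q_-$ satisfies $W'\le4W+1.68\,n$, with $W_T\le3w_TY_T$. Integrating twice and using $4T\le4/7$, we find

$$\int W\,ds\le1.35\,(3w_TY_T)\,T+0.62\,(1.68)(12Y_T^2)\,T^2\le0.49w_T+0.18 .$$

Since $x'\ge-0.42W$,

$$x\ge\tfrac52(w_T^2-0.03)-0.21w_T-0.076>0.02 .$$

Hence $x$ never reaches zero, and all these estimates hold down to $\tau=0$.

**Positivity of $j$.** Because $Y$ increases with $s$, Eq. (20) gives $\int_0^sD\le1.5\,s/T$. Integrating Eq. (23) with $\delta Y=0$ and using Eq. (26),

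$$e^{\int_0^TD}\,j\big|_{\tau=0}\ \ge\ j_T-4.2\cdot57\,w_T^2\int_0^Ts\,e^{1.5s/T}ds\ \ge\ (7.8-7.1)\,w_T^2>0 .$$

Here the integral is below $1.45\,T^2$.

We have shown that, at the weak scale,

$$\frac{\partial\lambda_1}{\partial T}<0,\qquad\frac{\partial R}{\partial T}<0. \tag{27}$$

### 4.4 Uniqueness

Suppose that two points $(t,T)$ and $(\bar t,\bar T)$ of the region (19) give the same $g_{11},g_{12},g_{22},g_+$. If $\bar t=t$, then Eqs. (2) and (27) give $\bar T=T$. Assume therefore that $\bar t>t$.

With $\lambda_{34}=\lambda_3+\lambda_4$, inverting Eq. (2) at the first point gives

$$g_{12}=s_\beta c_\beta(\lambda_2s_\beta^2-\lambda_1c_\beta^2+\lambda_{34}\cos2\beta),\qquad g_{22}t-g_{12}=s_\beta c_\beta(\lambda_1-\lambda_{34}).$$

Both are positive, because $\lambda_2\ge\lambda_1>0$, $\lambda_{34}=-(S+P)/2<0$ and $t>1$. Raising $t$ in Eq. (2) at fixed data therefore raises $\lambda_1$ and $S$ and leaves $P$ unchanged. So

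$$\lambda_1(\bar t,\bar T)>\lambda_1(t,T),\qquad R(\bar t,\bar T)<R(t,T). \tag{28}$$

The two segments joining these points through $(t,\bar T)$ lie in the region (19), since lowering $\tan\beta$ raises $Y$. We can thus apply Eqs. (24) and (27) along them.

- If $\bar T\ge T$, they give $\lambda_1(\bar t,\bar T)\le\lambda_1(t,\bar T)\le\lambda_1(t,T)$.
- If $\bar T<T$, they give $R(\bar t,\bar T)\ge R(t,\bar T)>R(t,T)$.

Either case contradicts Eq. (28). We conclude that **in the region (19), the scalar masses and $\cos(\beta-\alpha)$ are compatible with at most one pair $(\tan\beta,\Lambda_S)$.**

## 5 Precision and limitations

Integrating the first line of Eq. (21) with $0\le U\le w^2$ gives an explicit sum rule:

$$g_{11}+g_{22}t^2-2g_{12}t=G(0)-\tfrac38\,\delta w+\tfrac{11}{56}\,\delta b-\tfrac16\,\vartheta\,\delta w,\qquad0\le\vartheta\le1. \tag{29}$$

Here $\delta w=w(0)-w(T)$ and $\delta b=b(T)-b(0)$. The top mass and the strong coupling enter only through $\vartheta$. Several remarks are in order.

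(a) For $\Lambda_S=10^{10}$ GeV, Eq. (29) gives $0.093\le\lambda_1\le0.109$. At the benchmark of Ref. [9], with $t=1.7$ and $\lambda_{34}=-0.145$, the left side has slope $2s_\beta^2(\lambda_1-\lambda_{34})\simeq0.37$ in $\ln t$. At that scale, the closed formula alone fixes $\tan\beta$ to about $\pm2\%$. Solving Eqs. (3) determines $\vartheta$ and removes this spread.

(b) The inequality $\vartheta\ge0$ requires only $b<0.9w$. It holds for any top Yukawa coupling up to $10^{16}$ GeV. At this order the boundary conditions (1) exclude $\lambda_1(m_t)>G(0)\simeq0.137$. Ref. [9] anticipated a value slightly below $G$, but stated an exclusion only above about 0.4.

(c) Dispensing with $\tan\beta$ places the burden on scalar spectroscopy. At the same benchmark, a 2% determination through Eq. (29) needs $m_H-m_A$ to about 0.15 GeV and $\cos(\beta-\alpha)$ to about 1% of its value. Weak-scale radiative corrections must be included at that precision.

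(d) The uniqueness proof uses one-loop running and tree-level matching. We have not extended it to two loops or outside the region (19).

(e) Equation (17) is a one-loop matching statement and is not restricted to that region. Very large mass hierarchies call for the usual resummation, and metastable vacua can violate Eq. (8).

(f) For sizeable $\mu$, the loop-induced $\lambda_{5,6,7}$ modify Eq. (2). Applying Eq. (17) then presupposes that $\lambda_1$ and $\lambda_2$ have been extracted from the full potential.

## 6 Conclusions

The scale at which $\lambda_1$ and $\lambda_2$ cross has a direct physical meaning. At one loop, all superpartners other than the stops cancel from it. The $D$-flat direction of the two light doublets then limits the remaining mixing terms. For degenerate stops of mass $m$, a stable vacuum requires $0.26\,\Lambda_\times\le m\le1.05\,\Lambda_\times$, whatever the other soft masses and phases.

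We have also shown that the leading-logarithmic inverse problem has at most one solution in the region (19), with no input value of $\tan\beta$. An independent measurement of $\tan\beta$ from heavy Higgs decays would then serve as a test of the supersymmetric interpretation.
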